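# The Sobolev gap off the unitary axis

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sobolev gap of a Harish-Chandra module counts the derivatives that separate its smallest and largest globalization norms of prescribed growth. Bernstein, Ganguly, Krötz, Kuit and Sayag introduced it and computed it for the minimal principal series with imaginary parameter. We compute it for irreducible representations induced from any parabolic subgroup, any unitary representation of its Levi factor, and any complex parameter. The answer is the value of an explicit minimization problem attached to the induced nilpotent orbit. It holds at the constant weight and at every weight that is not borderline for the module.

At the constant weight we obtain the gap of every bounded minimal principal series, reducible or not. For other parabolic subgroups or other weights, the gap varies with the real part of the parameter. It can fall below the Gelfand–Kirillov dimension. For every Harish-Chandra module with bounded matrix coefficients it is at least half that dimension, and the factor one half is optimal.

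## 1. Introduction

A Harish-Chandra module has many Banach completions. By the Casselman–Wallach theorem, any two of their norms can be compared after finitely many derivatives [BK]. The Sobolev gap of [BGKKS] records how many are needed.

The exact values found in [BGKKS] all concern unitarizable modules, where the unitary norm lies midway between the two extreme norms. We ask what happens when no unitary norm is available.

### 1.1. Norms, weights and the gap

Let $G$ be connected semisimple with finite center and $K$ a maximal compact subgroup. We use the customary notation $\mathfrak g=\mathfrak k\oplus\mathfrak p$, $\mathfrak a$, $\mathfrak a^+$, $W$, $\rho$. Write $g\in K\exp(H(g))K$ with $H(g)\in\overline{\mathfrak a^+}$. For $X\in\mathfrak a$ put $|X|_\rho=\rho(X^+)$, where $X^+$ is the dominant conjugate.

Let $w$ be a weight, that is, a positive, locally bounded, submultiplicative function on $G$. Call $w$ *admissible* for a Harish-Chandra module $V$ if some Banach globalization of $V$ has operator growth $O(w)$. Among such norms there are then a smallest and a largest, up to equivalence [BGKKS, §2.6]. The smallest is
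$$p_{\min}(v)=\max_j\sup_{g\in G}\frac{|\langle gv,\tilde v_j\rangle|}{w(g)},$$
where the $\tilde v_j$ span a finite-dimensional $K$-stable generating subspace of the contragredient $\tilde V$. The largest, $p_{\max}$, is dual to the smallest norm $\tilde p_{\min}$ on $\tilde V$ for the weight $w^\sharp(g)=w(g^{-1})$. With $D=(1+\Delta_K)^{1/2}$,
$$\operatorname{gap}(V,w)=\inf\{s\ge0:\ p_{\max}\lesssim p_{\min}(D^s\,\cdot)\},\qquad \operatorname{gap}(V)=\operatorname{gap}(V,\mathbf 1).$$

The *exponent* of $w$ is
$$\omega(X)=\lim_{t\to\infty}t^{-1}\log w(\exp tX)\qquad(X\in\mathfrak a).$$
It is nonnegative, sublinear and $W$-invariant. Submultiplicativity gives $e^{\omega\circ H}\lesssim w\lesssim_\epsilon e^{\omega\circ H+\epsilon|H|}$. The exponent of $w^\sharp$ is $\omega^\sharp(X)=\omega(-X)$.

We call an admissible weight *tame* for $V$ if one of the following holds:

- **(T1)** $w=e^{\mu\circ H}$ with $\mu\in\mathfrak a^*$ dominant, for instance $w=\mathbf 1$.
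- **(T2)** $w\gtrsim w'e^{\delta|H|}$ for some admissible weight $w'$ and some $\delta>0$.

### 1.2. The gap of the minimal principal series

Define $X_0\in\mathfrak a$ by $\alpha(X_0)=1$ for all simple roots, and put $c_{\mathfrak g}=\rho(X_0)$. Theorem 1 of [BGKKS] states that a minimal principal series $V_{\sigma,\lambda}$ has gap $2c_{\mathfrak g}$ for imaginary $\lambda$, and gap at most $2c_{\mathfrak g}$ whenever $\mathbf 1$ is admissible. For a general weight, [BGKKS, §5.3] gives the upper bound $2c_{\mathfrak g}+2\omega(X_0)$. The first bound turns out to be always sharp. The second is not.

**Theorem 1.** *Let $\lambda\in\mathfrak a^*_{\mathbb C}$, and let $\nu$ be the dominant conjugate of $\operatorname{Re}\lambda$.*

*(i) If $\mathbf 1$ is admissible for $V_{\sigma,\lambda}$, then $\operatorname{gap}(V_{\sigma,\lambda})=2c_{\mathfrak g}$.*

*(ii) If $V_{\sigma,\lambda}$ is irreducible and $w$ is tame, then*
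$$\operatorname{gap}(V_{\sigma,\lambda},w)=2c_{\mathfrak g}+2\inf_{Y\in\overline{\mathfrak a^+}}\big(\omega(X_0+Y)+(\rho-\nu)(Y)\big).$$

For example, take $G=\mathrm{SL}(3,\mathbb R)$, $w(g)=\max(\|g\|^2,\|g^{-1}\|^3)$, and $\nu(X)=\rho(X)+sx_1$ with $0\le s<2$. An irreducible $V_{\sigma,\lambda}$ then has gap $\min(10,\,16-4s)$.

### 1.3. Arbitrary parabolic subgroups

Let $M\supset\exp\mathfrak a$ be a Levi subgroup, $\mathfrak a_M$ its split center, and $\sigma$ an irreducible unitary representation of $M$. For a parabolic subgroup $Q$ with Levi factor $M$ and $\lambda\in\mathfrak a^*_{M,\mathbb C}$, let $I_Q(\sigma,\lambda)$ be the normalized induction of $\sigma\otimes e^\lambda$.

This module is irreducible for almost all $\lambda$. For minimal $Q$ this follows from Bruhat's theorem. For other $Q$ we assume that $G$ is linear, only in order to quote [Re].

The associated variety of the annihilator of $\sigma$ is the closure of one nilpotent orbit $\mathcal O_\sigma\subset\mathfrak m_{\mathbb C}$ [Jo]. Let $\mathcal O\subset\mathfrak g_{\mathbb C}$ be the induced orbit [LS]. For $Q=MN$, the set
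$$\mathcal O_Q=\mathcal O\cap(\overline{\mathcal O_\sigma}+\mathfrak n_{\mathbb C})$$
is a single dense $Q_{\mathbb C}$-orbit in $\overline{\mathcal O_\sigma}+\mathfrak n_{\mathbb C}$. If $(e,h,f)$ is an $\mathfrak{sl}_2$-triple with $e\in\mathcal O_Q$, then $h\in\mathfrak q_{\mathbb C}$. Its component $h_Q\in\mathfrak a_M$ does not depend on the triple.

Write $F^{X\ge r}$ for the sum of the eigenspaces of $X$ in a module $F$ with eigenvalue at least $r$, and put
$$\mathcal C_Q=\{X\in\mathfrak a:\ \mathfrak g_{\mathbb C}^{X\ge1}\cap\mathcal O_Q\neq\varnothing\}.$$
This is a finite union of convex polyhedra.

**Theorem 2.** *Let $V=I_{Q'}(\sigma,\lambda)$ and $\nu=\operatorname{Re}\lambda$. Choose a parabolic subgroup $Q$ with Levi factor $M$ for which $\nu$ is dominant. If $V$ is irreducible and $w$ is tame, then*
$$\boxed{\ \operatorname{gap}(V,w)=\nu(h_Q)+2\inf_{X\in\mathcal C_Q}\big(|X|_\rho+\omega(X)-\nu(X)\big).\ }$$
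*The inequality $\le$ holds for irreducible $V$ and every admissible $w$. The inequality $\ge$ holds for tame $w$, whether or not $V$ is irreducible.*

Unitarizable modules are the case $\nu=0$. The theorem also covers all irreducible standard modules and all irreducible degenerate principal series.

### 1.4. A dimension lower bound

For unitarizable $V$ one has $\operatorname{gap}(V)\ge\operatorname{GKdim}V$ [BGKKS, Theorem 2]. This fails as soon as one leaves the unitary axis.

**Corollary 3.** *Let $G=\mathrm{SL}(n,\mathbb R)$, let $Q$ be the stabilizer of a $k$-plane with $k\le n/2$, and let $\sigma$ be a unitary character. If $V=I_Q(\sigma,\lambda)$ is irreducible and $\operatorname{Re}\lambda=t\rho_Q$ with $0\le t\le1$, then*
$$\operatorname{gap}(V)=k(n-k)-\tfrac t2\,k(n-2k).$$

So the gap is not a function of the nilpotent orbit. For $k=t=1$ it equals $n/2$, while $\operatorname{GKdim}V=n-1$. This shows that the constant in the next theorem cannot be increased.

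**Theorem 4.** *For every Harish-Chandra module $V$ and every tame weight $w$,*
$$\operatorname{gap}(V,w)\ge\tfrac12\operatorname{GKdim}V.$$

We do not obtain an exact formula for arbitrary irreducible modules. Nor do we decide whether the infimum defining the gap is attained.

### 1.5. Structure of the paper

Section 2 reduces the gap to finite-dimensional estimates and proves Theorem 4. Random vectors and nets were used in [BGKKS, §5.2]. Our use of John's ellipsoid follows Figiel, Lindenstrauss and Milman [FLM].

Section 3 treats the geometry of the induced orbit, using a descent argument in the spirit of Kempf [Ke] and a theorem of Kronheimer [Kr].

Section 4 adds a flag variable to the operator calculus of Nelson and Venkatesh [NV] and bounds the Sobolev order of intertwining operators. For such bounds in rank one, see [BO]. Arguing by contradiction with defect measures [Ge] is a method of Lebeau and Burq; see [Bu].

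Sections 5 and 6 prove the two halves of Theorem 2. The lower bound rests on a maximum principle for mean squares of matrix coefficients. Its proof uses a moment map flow as in [Ne]. Section 7 deduces Theorem 1 and Corollary 3.

## 2. Spectral bands

### 2.1. The gap as a growth exponent

Let $E_L\subset V$ be the sum of the eigenspaces of $D$ with eigenvalue at most $L$. The dyadic decomposition of [BGKKS, §3.4] gives
$$\operatorname{gap}(V,w)=\limsup_{L\to\infty}\frac{\log\mathcal G(L)}{\log L},\qquad \mathcal G(L)=\sup_{0\ne v\in E_L}\frac{p_{\max}(v)}{p_{\min}(v)}.\tag{2.1}$$
By the Casselman–Wallach theorem, any two globalization norms, and their Sobolev norms of fixed order, agree on $E_L$ up to a power of $L$.

If $v$ and $\tilde v$ are random vectors in the bands $E_L$ of $V$ and $\tilde V$, the Cauchy–Schwarz inequality gives
$$|\mathbb E\langle v,\tilde v\rangle|\le\mathcal G(L)\,\big(\mathbb E\,p_{\min}(v)^2\big)^{1/2}\big(\mathbb E\,\tilde p_{\min}(\tilde v)^2\big)^{1/2}.\tag{2.2}$$

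The next lemma is the only place where tameness enters. Note that $w^\sharp$ is tame for $\tilde V$ if $w$ is tame for $V$.

**Lemma 2.1.1.** *Let $w$ be tame. There is $C_0$ such that every centered Gaussian vector $v$ in $E_L$, $L\ge2$, satisfies*
$$\mathbb E\,p_{\min}(v)^2\lesssim\log L\cdot\max_j\sup_{|H(g)|_\rho\le C_0\log L}e^{-2\omega(H(g))}\,\mathbb E|\langle gv,\tilde v_j\rangle|^2.$$

*Proof.* We claim that on $E_L$ the supremum defining $p_{\min}$ may be restricted to $|H(g)|_\rho\le C_0\log L$, at the cost of a constant factor. Under (T2) this follows from
$$|\langle gv,\tilde v_j\rangle|\lesssim L^Cw'(g)\,p_{\min}(v).$$

Assume (T1). Let $\alpha$ be a simple root, $H_\alpha$ its fundamental coweight, and $\mathfrak n_\alpha$ the nilradical of the corresponding maximal parabolic subalgebra. A nonzero polynomial in $H_\alpha$ annihilates $\tilde V/\mathfrak n_\alpha\tilde V$. Hence, for $H\in\overline{\mathfrak a^+}$ and $k\in K$, the bounded function
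$$f(t)=e^{-\mu(H+tH_\alpha)}\langle\exp(H+tH_\alpha)kv,\tilde v_j\rangle\qquad(t\ge0)$$
solves a fixed constant coefficient equation with right-hand side $O(L^Ce^{-\alpha(H)-t}p_{\min}(v))$.

Solving one first-order factor at a time gives a particular solution of size $O(L^Ce^{-\alpha(H)}p_{\min}(v))$. The bounded homogeneous solutions form a finite-dimensional space. Therefore
$$\sup_{t\ge0}|f|\lesssim\sup_{0\le t\le1}|f|+L^Ce^{-\alpha(H)}p_{\min}(v).$$
Apply this with $\alpha(H)=C'\log L$ to each simple root in turn. For large $C'$ the error terms are absorbed, and the claim follows.

On the remaining ball, the functions $e^{-\omega(H(g))}\langle gv,\tilde v_j\rangle$ have Lipschitz constant $O(L^Cp_{\min}(v))$. So the ball may be replaced by a net of $L^{O(1)}$ points, independent of $v$. The Gaussian maximal inequality finishes the proof. ∎

### 2.2. Proof of Theorem 4

We may assume $d=\operatorname{GKdim}V>0$. Then $\dim E_L\asymp L^d$ [Vo]. Let $L$ be a large power of two. By John's theorem, $E_L$ has a Hilbert norm with
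$$|v|\le p_{\min}(v)\lesssim L^{d/2}|v|.$$
Choose $m\in C_c^\infty((0,1))$ with $\operatorname{tr}m(D/L)\gtrsim L^d$. The operators $m(D/L)$ are uniformly bounded for $p_{\min}$ [BGKKS, §3.4].

Let $(e_i)$ be an orthonormal basis of $E_L$, $(e_i^*)$ the dual basis, and $(\gamma_i)$ independent standard real Gaussians. Put
$$v=\sum\gamma_ie_i,\qquad\tilde v=m(D/L)\sum\gamma_ie_i^*.$$
The variance of $\langle gv,\tilde v_j\rangle$ is $O(L^dw(g)^2)$. For fixed $v_0\in V$, the variance of $\langle v_0,g\tilde v\rangle$ is
$$|m(D/L)g^{-1}v_0|^2\lesssim w^\sharp(g)^2.$$
Lemma 2.1.1 and (2.2) now give $L^d\lesssim_\epsilon\mathcal G(L)L^{d/2+\epsilon}$. ∎

## 3. The geometry of the induced orbit

If $\mathcal O=\{0\}$, both sides in Theorem 2 vanish. From now on $\mathcal O\ne\{0\}$. We write the adjoint action as $g\xi$ and the Killing form as $(\cdot,\cdot)$, and put
$$\psi(X)=|X|_\rho+\omega(X),\qquad a=\inf_{X\in\mathcal C_Q}\big(\psi(X)-\nu(X)\big).$$

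### 3.1. The phase space

Let $G_{\mathbb C}$ be the adjoint group and $\mathcal B=G/Q$. Define
$$\mathcal X_{\mathbb C}=G_{\mathbb C}\times_{Q_{\mathbb C}}(\overline{\mathcal O_\sigma}+\mathfrak n_{\mathbb C})\subset\mathcal B_{\mathbb C}\times\mathfrak g_{\mathbb C},\qquad\mathcal X=\mathcal X_{\mathbb C}\cap(\mathcal B\times\mathfrak g).$$
Call $(x,\xi)$ *generic* if $\xi\in\mathcal O$. We use the following facts from [LS]:

- The generic points form one dense orbit, which is finite over $\mathcal O$.
- $\dim\mathcal O=\dim\mathcal O_\sigma+2\dim N$.
- Induction of orbits is transitive and independent of $Q$.

Finiteness of the fiber over $e\in\mathcal O$ shows that $\exp(\mathbb Ch)$ and the connected centralizer of $e$ fix each of its points. This justifies the definition of $h_Q$. Lemma 4.1.2 will show that $\mathcal X$ contains generic points.

A Chevalley involution equal to $-1$ on $\mathfrak a$ preserves $\mathcal O_\sigma$ and takes $\mathfrak q_{\mathbb C}$ to its opposite $\bar{\mathfrak q}_{\mathbb C}$. Hence $h_{\bar Q}=-h_Q$ and $\mathcal C_{\bar Q}=-\mathcal C_Q$. Also $\mathcal O_{\tilde\sigma}=\mathcal O_\sigma$. So $a$ and $\nu(h_Q)$ are unchanged by either substitution
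$$(Q,\nu,\omega)\mapsto(\bar Q,-\nu,\omega^\sharp),\qquad\sigma\mapsto\tilde\sigma.\tag{3.1}$$

For each maximal parabolic subgroup $Q_i\supset Q$, let $F_i$ be the module generated by the line $\bigwedge^{\rm top}\mathfrak n_i\subset\bigwedge\mathfrak g$, and let $\varpi_i$ be the weight of this line. For $x=gQ$ let $v_i(x)$ be a unit vector in its translate by $g$. All finite-dimensional modules carry $K$-invariant inner products for which $\mathfrak p$ acts symmetrically.

Write $\nu=\sum c_i\varpi_i$. Dominance means that all $c_i\ge0$. Put
$$J(g,x)=\prod_i|gv_i(x)|^{c_i},\qquad \nu(X,x)=\sum_ic_i\max\{r:v_i(x)\in F_i^{X\ge r}\}.$$
For dominant $\nu$, the function $\nu(X,\cdot)$ is upper semicontinuous and takes finitely many values.

### 3.2. Contracting directions

**Lemma 3.2.1.** *Let $\nu$ be dominant for $Q$.*

*(i) If $(x,\xi)\in\mathcal X$ is generic, $X\in\mathfrak a$, $\tau>0$ and $\xi\in\mathfrak g^{X\ge\tau}$, then $\psi(X)-\nu(X,x)\ge\tau a$.*

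*(ii) Given $\epsilon>0$, there is a finite set $\mathcal F\subset\mathfrak a$ with the following property. For every $(x,\xi)\in\mathcal X$ there are $k\in K$ and $X\in\mathcal F$ with*
$$k\xi\in\mathfrak g^{X\ge1},\qquad\psi(X)-\nu(X,kx)\le a+\epsilon.$$

*(iii) The numbers $a$ and $\nu(h_Q)$ are the same for all $Q$ that make $\nu$ dominant.*

*Proof.* (i) Let $P_X$ be the parabolic subgroup with Lie algebra $\mathfrak g^{X\ge0}$. It preserves the filtrations defined by $X$. By the Bruhat decomposition we may assume $x=\mathsf sQ$ with $\mathsf s\in W$. Then $\mathsf s^{-1}X/\tau\in\mathcal C_Q$ and $\nu(X,x)=\nu(\mathsf s^{-1}X)$.

(ii) Let $a'\le a$ be the infimum of $\psi(X_1)-\nu(X_1,x_1)$ over $X_1\in\mathfrak a$ and generic complex points $(x_1,\xi_1)$ with $\xi_1\in\mathfrak g_{\mathbb C}^{X_1\ge1}$. Fix such data within $\epsilon$ of $a'$. Let $r_i$ be the lowest $X_1$-weight in $v_i(x_1)$. The conditions
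$$\xi\in\mathfrak g_{\mathbb C}^{X_1\ge1},\qquad v_i(x)\in F_{i,\mathbb C}^{X_1\ge r_i}\tag{3.2}$$
define a closed subset of $\mathcal X_{\mathbb C}$, stable under a parabolic subgroup. Its saturation is closed and contains a generic point, so it is all of $\mathcal X_{\mathbb C}$.

Thus a real point $(x,\xi)$ satisfies (3.2) with $X_1$ replaced by a $G_{\mathbb C}$-conjugate $X'$. It then also satisfies (3.2) for $\overline{X'}$. The intersection of the two corresponding parabolic subalgebras is defined over $\mathbb R$. It therefore contains a Cartan subalgebra of $\mathfrak g_{\mathbb C}$ defined over $\mathbb R$. Move $X'$ into this Cartan subalgebra without changing its filtration.

Now $X''=\frac12(X'+\overline{X'})$ is real, has real eigenvalues, and satisfies (3.2). It is $G$-conjugate to some $X\in\mathfrak a$, for which there are finitely many possibilities. In each finite-dimensional real representation, the largest eigenvalue of $X''$ is at most that of $X_1$. Hence $X\in\operatorname{conv}(WX_1)$ and $\psi(X)\le\psi(X_1)$. Since $G=P_XK$, we obtain (ii), even with $a'$ in place of $a$.

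(iii) Applying this to a real generic point and using (i) gives $a=a'$. Let $Q_\nu\supset Q$ be the parabolic subgroup defined by $\nu$. The number $\nu(X,x)$ depends only on the image of $x$ in the flag variety of $Q_\nu$. So $a'$ and $\nu(h_Q)$ depend only on $Q_\nu$ and the orbit induced from $\mathcal O_\sigma$ to its Levi factor. ∎

### 3.3. Weights at the boundary of the orbit

To compare two induced models, we need to know that neutral elements act with the largest weights at generic points.

**Proposition 3.3.1.** *Let $(x,e')\in\mathcal X_{\mathbb C}$, and let $(e',h',f')$ be an $\mathfrak{sl}_2$-triple, taken to be zero if $e'=0$. Then every $h'$-weight occurring in $v_i(x)$ is at most $\varpi_i(h_Q)$.*

In this subsection $\theta$ denotes conjugation with respect to a compact real form. Fix a triple $(e,h,f)$ with $e\in\mathcal O$ and $\theta e=-f$. Put $\eta_s=\exp(\frac{\pi s}2(e-f))$ and $\eta=\eta_1$.

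**Lemma 3.3.2.** *The nilpotent cone of $\mathfrak g_{\mathbb C}$ has a homotopy $r_s$, $0\le s\le1$, which preserves each orbit and satisfies $r_0=\mathrm{id}$, $r_1=\theta$ and $r_s(e)=\eta_s^{-1}e$.*

*Proof.* Consider linear maps $\Phi:\mathfrak{sl}_2(\mathbb C)\to\mathfrak g_{\mathbb C}$ that respect the compact forms, and Nahm's equation
$$\dot\Phi([A,B])=-[\Phi A,\Phi B].$$
Let $e_0$ be the standard nilpotent element of $\mathfrak{sl}_2$. Kronheimer's theorem ([Kr]; see [SV, Theorem 3.7]) concerns solutions on $[0,\infty)$ for which $t\Phi(t)$ tends to a homomorphism $\phi$. It says that $\Phi\mapsto\Phi(0)e_0$ maps them bijectively onto the nilpotent cone, and that $\Phi(0)e_0$ is conjugate to $\phi(e_0)$.

Let $\mathcal T$ be the cone of their initial values. The group $\mathrm{SU}(2)$ acts on it by precomposition. We show that $\mathcal T$ is closed.

Suppose a solution exists on $[0,\infty)$ and $\Phi(0)$ takes nilpotent elements to nilpotent elements. The second property persists under the flow. A nonzero map with this property cannot have abelian image, since that image would consist of semisimple elements.

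The second derivative of $y=|\Phi|^2$ is a positive multiple of $\sum|[\Phi A_i,\Phi A_j]|^2$, where $(A_i)$ is an orthonormal basis of $\mathfrak{su}(2)$. By compactness, $y''\ge cy^2$. As $y$ does not blow up, it decreases and is $O(t^{-2})$. In the variable $\log t$, the curve $t\Phi(t)$ is thus a bounded gradient trajectory of a polynomial. By Łojasiewicz's theorem it converges to a critical point, that is, to a homomorphism.

So the two properties above characterize $\mathcal T$. Since $|\Phi|$ decreases, both pass to limits, and $\mathcal T$ is closed.

A continuous homogeneous bijection of closed cones is a homeomorphism. Hence $\mathrm{SU}(2)$ acts continuously on the nilpotent cone and preserves each orbit. The path from the identity to the inverse Weyl element gives $r_s$. Its value at $e$ is read off from the solution $\phi/(1+t)$ attached to $(e,h,f)$. ∎

*Proof of Proposition 3.3.1.* We may assume $\theta e'=-f'$. Define $\eta'$ as we defined $\eta$. Let $Z$ be the identity component of the centralizer of $e$. Take a point $(x_0,e)\in\mathcal X_{\mathbb C}$, and put $u=v_i(x_0)$, $F=F_{i,\mathbb C}$ and $k=\varpi_i(h_Q)$.

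Let $v\mapsto v^*$ be the antilinear isomorphism $F\to F^*$ with $(gv)^*=\theta(g)v^*$. Put $u'=\eta u^*$. Both $u$ and $u'$ are $Z$-eigenvectors of $h$-weight $k$. Their characters are complex conjugate on a maximal compact subgroup of $Z$, and hence inverse to one another. So
$$\Xi(gZ)=gu\otimes gu'$$
is well defined on $G_{\mathbb C}/Z$.

Let $\mathcal Y$ be the normalization of $\overline{\mathcal O}$ in this covering. The complement of $G_{\mathbb C}/Z$ in $\mathcal Y$ has codimension at least two, so $\Xi$ extends to $\mathcal Y$.

Let $\mathcal Y_S$ be the preimage of the slice $S=e'+\ker\operatorname{ad}f'$. The map $G_{\mathbb C}\times S\to\mathfrak g_{\mathbb C}$ is smooth. Hence $\mathcal Y_S$ is normal and meets $G_{\mathbb C}/Z$ in a dense set. For a connected component $C$ of $\mathcal Y_S$, let $m(C)$ and $m'(C)$ be the largest $h'$-weights occurring in $gu$ and $gu'$ for $gZ\in C$. Since $C$ is irreducible, both are attained at a common point $gZ$.

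The curve $\exp(th'/2)\,g\exp(-th/2)Z$ stays in $C$, and its image in $S$ tends to $e'$. It is therefore bounded and accumulates at a point $y_0\in C$ over $e'$. Along it, $\Xi$ equals $e^{-tk}\exp(th'/2)\,\Xi(gZ)$. Boundedness gives
$$m(C)+m'(C)\le2k.\tag{3.3}$$

We claim that $m(C)=m'(C)$. The map $\iota(gZ)=\theta(g)\eta^{-1}Z$ covers $\theta$ and extends to $\mathcal Y$. The map $\eta'\iota$ preserves $\mathcal Y_S$. The vector
$$\eta'\theta(g)\eta^{-1}u'=\eta'(gu)^*$$
has the same $h'$-weights as $gu$. Thus $m'(\eta'\iota C)=m(C)$.

Lift $r_s$ to $G_{\mathbb C}/Z$, starting at the identity. The lift ends at $\iota$, as one checks at the base point. Let $y_n\to y_0$ with $y_n\in G_{\mathbb C}/Z$. A subsequence of the lifted paths from $y_n$ converges to a compact connected set. This set contains $y_0$ and $\iota y_0$ and lies over $G_{\mathbb C}e'$.

The preimage of that orbit is a finite union of orbits, each closed in it. Hence $\eta'\iota y_0=zy_0$ for some $z$ centralizing $e'$. The fiber over $e'$ is finite, so we may choose $z$ to centralize the whole triple. Then $\eta'\iota C=zC$ and $m'(zC)=m'(C)$. The claim follows, and (3.3) gives $m(C)\le k$.

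Finally, $(x,e')$ is a limit of generic points lying over $S$, and the asserted condition on $v_i(x)$ is closed. ∎

## 4. Microlocal comparison of induced models

In this section $Q$ and $\lambda$ are arbitrary. Let $\pi=I_Q(\sigma,\lambda)$, with the $L^2(K)$-norm $q=q_Q$. Functions on $\mathcal B$ act by multiplication, and a change of variables gives
$$q(\pi(g)v)=q(J(g,\cdot)\,v).\tag{4.1}$$

### 4.1. The operator calculus

For $b\in C_c^\infty(\mathcal B\times\mathfrak g)$ write $b(x,\xi)=\int\hat b(x,Y)e^{i(\xi,Y)}dY$. Fix a radial cutoff $\vartheta$ with small support, equal to $1$ near $0$, and put
$$\operatorname{Op}_L(b)=\int_{\mathfrak g}\hat b(\cdot,Y)\,\vartheta(Y/L)\,\pi(\exp(Y/L))\,dY.$$
If $b$ does not depend on $x$, this operator is given by a measure of bounded mass on a compact subset of $G$. It is then uniformly bounded in every globalization norm and commutes with intertwining maps. Fix a radial $\chi\in C_c^\infty(\mathfrak g)$ equal to $1$ on the unit ball.

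A family $A_L$ is *negligible* if $\pi(\mathsf D)A_L\pi(\mathsf D')=O(L^{-\infty})$ for all $\mathsf D,\mathsf D'\in\mathcal U(\mathfrak g)$. It is then $O(L^{-\infty})$ between any two globalization norms. We write $\equiv$ for equality modulo negligible families.

**Lemma 4.1.1.** *(i) One has $\pi(\mathsf D)\operatorname{Op}_L(b)\pi(\mathsf D')=O(L^{\deg\mathsf D+\deg\mathsf D'})$, and*
$$\operatorname{Op}_L(b)\operatorname{Op}_L(b')=\operatorname{Op}_L(bb')+O(L^{-1}),\qquad\operatorname{Op}_L(b)^*=\operatorname{Op}_L(\bar b)+O(L^{-1}).$$

*(ii) Locally uniformly in $g\in G$ and $t>0$,*
$$\operatorname{Op}_L(b)\pi(g)\equiv\pi(g)\operatorname{Op}_L(b\circ g),\qquad\operatorname{Op}_{tL}(b)\equiv\operatorname{Op}_L(b(\cdot,\cdot/t)).$$
*If $b'=1$ near $\operatorname{supp}b$, then $\operatorname{Op}_L(b')\operatorname{Op}_L(b)\equiv\operatorname{Op}_L(b)\equiv\operatorname{Op}_L(b)\operatorname{Op}_L(b')$.*

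*(iii) Suppose $(\xi,Y)\ne0$ on $\operatorname{supp}b$. For every $r$ there are bounded families $A_L,A'_L$ such that $\operatorname{Op}_L(b)$ equals both $(\pi(Y)/L)^rA_L$ and $A'_L(\pi(Y)/L)^r$ up to $O(L^{-r})$.*

*(iv) If $\operatorname{supp}b\cap\mathcal X=\varnothing$, then $\operatorname{Op}_L(b)\equiv0$.*

*Proof.* The product is the integral of
$$\hat b(x,Y)\,\hat b'(e^{-Y/L}x,Y')\,\pi(e^{Y/L}e^{Y'/L}).$$
The kernels are Schwartz, so only $|Y|,|Y'|\le L^{1/4}$ contribute. Replace $Y'$ by the variable $L\log(e^{Y/L}e^{Y'/L})$ and apply Taylor's formula in $1/L$. This gives an expansion $\sum_{j<r}L^{-j}\operatorname{Op}_L(b_j)+O(L^{-r})$. Here $b_0=bb'$, and each $b_j$ is bidifferential in $b$ and $b'$.

The adjoint is expanded in the same way, using (4.1). So is the product with $\pi(Y)/L$ on either side, whose leading symbol is $i(\xi,Y)b$. Multiplying a remainder by $\pi(\mathsf D)$ costs $L^{\deg\mathsf D}$. These expansions and linear changes of variables give (i) and (ii). For (iii), solve for the symbol of $A_L$ or $A'_L$ order by order.

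For (iv), suppose $(x,\xi)\notin\mathcal X$. The symbols of the annihilator of the inducing representation in $\mathcal U(\mathfrak q)$ cut out $\overline{\mathcal O_\sigma}+\mathfrak n_{\mathbb C}$. Conjugate a suitable annihilating element by a local section of $K\to\mathcal B$. This gives a relation $\sum\phi_j\pi(\mathsf D_j)=0$, with $\phi_j\in C^\infty(\mathcal B)$, whose principal symbol is nonzero at $(x,\xi)$.

Dividing by this symbol and using a partition of unity gives $\operatorname{Op}_L(b')=O(L^{-1})$ for every $b'$ supported off $\mathcal X$. Now choose $b'=1$ near $\operatorname{supp}b$ and use $\operatorname{Op}_L(b)\equiv\operatorname{Op}_L(b')^r\operatorname{Op}_L(b)$. ∎

These operators are related to the bands of Section 2 in two ways. First, by (i), $\operatorname{Op}_L(b)$ differs negligibly from its projection to $E_{L^{1+\epsilon}}$.

Second, on $E_L$ one has $\pi(\mathsf D)=O(L^{\deg\mathsf D+C})$ with $C$ independent of $\mathsf D$ [BGKKS, §§3.2–3.3]. The higher moments of $\hat\chi$ vanish, so Taylor's formula gives
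$$\operatorname{Op}_{L^{1+\epsilon}}(\chi)\equiv\mathrm{id}\quad\text{on }E_L.\tag{4.2}$$

**Lemma 4.1.2.** *There is a generic point $(x,e)\in\mathcal X$ with the following property. If $b\in C_c^\infty(\mathfrak g)$ equals $1$ near $e$ and $0<\epsilon<1$, then $\|\operatorname{Op}_L(b)^2\|\ge L^{-\epsilon}$ for arbitrarily large $L$.*

*Proof.* Changing $\lambda$ changes $\operatorname{Op}_L(b)$ by $O(L^{-1})$. So we may assume that $\pi$ is irreducible. Its Gelfand–Kirillov dimension is $d=\operatorname{GKdim}\sigma+\dim N=\frac12\dim\mathcal O$.

Let $\Theta$ be its character. By [BV], $L^{-d}\Theta(\exp(Y/L))$ tends to the Fourier transform of a nonzero combination $m$ of invariant measures on real nilpotent orbits of dimension $2d$. Decomposing $\hat b'$ into dyadic shells gives
$$L^{-d}\operatorname{tr}\operatorname{Op}_L(b')\to m(b')\qquad(b'\in C_c^\infty(\mathfrak g)).$$
By Lemma 4.1.1(iv), the orbits that occur lie in the image of $\mathcal X$. For dimension reasons they lie in $\mathcal O$. Take $e$ on one of them.

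If the assertion failed, then $\operatorname{Op}_L(b')\equiv\operatorname{Op}_L(b)^{2r}\operatorname{Op}_L(b')$ would be negligible for all $b'$ supported near $e$. This contradicts the limit above. ∎

### 4.2. Defect measures

Let $R_n\to\infty$. Let $u_{n,k}$, $k\in K$, be vectors with $q(u_{n,k})\le R_n^C$ such that
$$\sup_n\int_Kq(\operatorname{Op}_{tR_n}(\chi)u_{n,k})^2dk<\infty\quad\text{for each }t\ge1.$$
After passing to a subsequence, there is a positive Radon measure $\mu$ on $\mathcal X$ such that, whenever $g_n\to g$,
$$\lim_n\int_Kq\big(\operatorname{Op}_{R_n}(b)\pi(g_n)u_{n,k}\big)^2dk=\int|b(gx,g\xi)|^2J(g,x)^2\,d\mu(x,\xi).\tag{4.3}$$

Indeed, for symbols supported in $|\xi|<t$ we may replace $u_{n,k}$ by $\operatorname{Op}_{tR_n}(\chi)u_{n,k}$, which is bounded in mean square. The functionals $b\mapsto\int_K\langle\operatorname{Op}_{R_n}(b)u_{n,k},u_{n,k}\rangle\,dk$ then have a convergent subsequence. By Lemma 4.1.1 the limit is positive and supported on $\mathcal X$. Formula (4.3) follows from (4.1). We call $\mu$ a *defect measure*.

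We also use an elementary selection principle. If $\mathcal N$ is locally bounded on $[1,\infty)$ and $L^{-s}\mathcal N(L)$ is unbounded, there are $L_n\to\infty$ with
$$\mathcal N(L_n)\ge L_n^s,\qquad\mathcal N(L_n/T)\le2T^{-s}\mathcal N(L_n)\quad(1\le T\le L_n).\tag{4.4}$$

### 4.3. The order of the intertwining operators

Suppose that $I_Q(\sigma,\lambda)$ is irreducible. Its character is the same for all parabolic subgroups with Levi factor $M$. So each of them gives a model of the same module $V$, and a norm on $V^\infty$.

**Proposition 4.3.1.** *Let $\epsilon>0$.*

*(i) If $\nu$ is dominant for $Q$, then $q_Q(\operatorname{Op}_L(\chi)v)\lesssim L^{\nu(h_Q)+\epsilon}q_{\bar Q}(v)$.*

*(ii) Let $e\in\mathcal O\cap\mathfrak g$. Let $b\in C_c^\infty(\mathfrak g)$ equal $1$ near $e$, with $\operatorname{supp}b\cap\overline{\mathcal O}\subset Ge$. Then for any two models,*
$$q_{Q_2}(\operatorname{Op}_L(b)v)\lesssim L^{\frac12\nu(h_{Q_2}-h_{Q_1})+\epsilon}q_{Q_1}(v).$$

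*Proof.* In (i) put $Q_1=\bar Q$, $Q_2=Q$ and $b=\chi$. In both cases write the asserted exponent as $s+\epsilon$. For each $\xi\in\operatorname{supp}b\cap\overline{\mathcal O}$ there are $g_T\in G$, $T\ge1$, such that $b=1$ near $Tg_T\xi$ and
$$J_1(g_T,x_1)\lesssim T^sJ_2(g_T,x_2)\quad\text{whenever }(x_1,\xi)\in\mathcal X_1,\ (x_2,\xi)\in\mathcal X_2.\tag{4.5}$$
In (i), take $g_T=\exp(-\frac12\log(cT)\,h')$, where $h'$ is a real neutral element for $\xi$ and $c$ is large. Proposition 3.3.1 gives $J_2\gtrsim T^{-s/2}$ and $J_1\lesssim T^{s/2}$. In (ii), write $\xi=ge$ and take $g_T=\exp(-\frac12\log T\,h)\,g^{-1}$. Then $J_i\asymp T^{-\nu(h_{Q_i})/2}$.

Let $\mathcal N(L)$ be the norm of $\operatorname{Op}_L(b)$ from $q_{Q_1}$ to $q_{Q_2}$. If the assertion fails, apply (4.4) with exponent $s+\epsilon$. Choose $u_n=\operatorname{Op}_{L_n}(b)v_n$ with $q_{Q_1}(v_n)=1$ and $q_{Q_2}(u_n)\ge\frac12\mathcal N(L_n)$.

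Let $\mu_1$ be a defect measure of $u_n$ in the first model, and $\mu_2$ one of $u_n/\mathcal N(L_n)$ in the second. Both are finite, and $\mu_2\ne0$ by Lemma 4.1.1(ii). Finer and finer partitions of unity give $c'>0$ and real $b_m\in C_c^\infty(\mathfrak g)$ with
$$\mu_2(b_m^2)>c'\mu_1(b_m^2),$$
whose supports shrink to a point $\xi\in\operatorname{supp}b\cap\overline{\mathcal O}$.

Fix $T$. For large $m$, the operator $\operatorname{Op}_{L_n/T}(b)$ fixes $\pi(g_T)\operatorname{Op}_{L_n}(b_m)u_n$ up to a negligible error. By (4.3) and (4.4),
$$\int b_m^2\,J_2(g_T,x)^2\,d\mu_2\le4T^{-2s-2\epsilon}\int b_m^2\,J_1(g_T,x)^2\,d\mu_1.$$
Let $m\to\infty$ and use (4.5). This gives $1\lesssim T^{-2\epsilon}$, which is false for large $T$. ∎

## 5. The upper bound

Let $\nu=\operatorname{Re}\lambda$ be dominant for $Q$. In this section and in §6.2 we work with $\pi=I_Q(\sigma,-\lambda)$. Thus $J^{-1}$ replaces $J$ in (4.1) and (4.3).

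### 5.1. Contraction to low frequency

**Proposition 5.1.1.** *If $p$ is a globalization norm on $I_Q(\sigma,-\lambda)$ of growth $O(w^\sharp)$, then*
$$q(\operatorname{Op}_L(\chi)v)\lesssim_\epsilon L^{a+\epsilon}p(v).$$

*Proof.* Let $\mathcal N(L)$ be the best constant, and suppose that $L^{-s}\mathcal N(L)$ is unbounded. Take $L_n$ from (4.4). Choose $u_n=\operatorname{Op}_{L_n}(\chi)v_n/\mathcal N(L_n)$ with $p(v_n)=1$ and $q(u_n)\ge\frac12$. A defect measure $\mu$ of $u_n$ is nonzero and compactly supported.

Since $p(\pi(g)u_n)\lesssim w^\sharp(g)/\mathcal N(L_n)$, formulas (4.3) and (4.4) give
$$\int_{|g\xi|\le1/T}J(g,x)^{-2}d\mu\lesssim T^{-2s}w^\sharp(g)^2\qquad(g\in G,\ T\ge1).\tag{5.1}$$

By Lemma 3.2.1(ii), a single $X\in\mathcal F$ serves for a set of points $(x,\xi)$ of positive measure. For such a point let $k_0\in K$ be as in that lemma. The set of $k\in K$ with $\|\operatorname{Ad}(e^{-tX}kk_0^{-1}e^{tX})\|\le2$ has volume $\gtrsim e^{-2t|X|_\rho}$, as one sees in root coordinates on $\mathfrak k$. On this set,
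$$|e^{-tX}k\xi|\lesssim e^{-t},\qquad J(e^{-tX}k,x)^{-1}\gtrsim e^{t\nu(X,k_0x)}.$$

Now take $g=e^{-tX}k$ and $T=ce^t$ in (5.1), with $c$ small, and integrate over $k$. We obtain
$$e^{2t(\omega(X)-a-\epsilon)}\lesssim e^{-2ts}w(\exp tX)^2.$$
Letting $t\to\infty$ gives $s\le a+\epsilon$. ∎

### 5.2. Proof of the upper bound in Theorem 2

Let $V$ be irreducible. By (3.1), Proposition 5.1.1 applies to $V\simeq I_{\bar Q}(\sigma,\lambda)$ with weight $w$. It also applies to $\tilde V\simeq I_Q(\tilde\sigma,-\lambda)$ with weight $w^\sharp$, and we dualize that estimate. Together with Proposition 4.3.1(i), this gives three bounds for $A=\operatorname{Op}_L(\chi)$:
$$q_{\bar Q}(Av)\lesssim L^{a+\epsilon}p_{\min}(v),\qquad q_Q(Av)\lesssim L^{\nu(h_Q)+\epsilon}q_{\bar Q}(v),\qquad p_{\max}(Av)\lesssim L^{a+\epsilon}q_Q(v).$$
Compose them and apply (4.2) and (2.1). It follows that $\operatorname{gap}(V,w)\le\nu(h_Q)+2a$. ∎

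## 6. The lower bound

We need vectors of high frequency whose matrix coefficients are small on a large ball in $G$. We first bound mean squares over $K$. At a point where such a bound is worst, a defect measure acquires invariance under a horospherical group. The following lemma shows that this group must act freely.

### 6.1. Horospherically invariant measures

Let $I$ be a set of simple roots and $M_I\bar N_I$ the corresponding opposite parabolic subgroup. Put $K_I=K\cap M_I$ and $\Gamma=K_I\bar N_I$. Let $\mathcal Z_I$ be the cone of $Z\in\mathfrak a$ all of whose $W_I$-conjugates are nonnegative combinations of simple coroots.

**Lemma 6.1.1.** *Let $m$ be a $\Gamma$-invariant Radon measure on a finite-dimensional real $G$-module. Suppose there is $c>0$ such that, for every bounded set $\Omega$,*
$$m(e^{-Z}\Omega)\lesssim_\Omega e^{-c|Z|}\qquad(Z\in\mathcal Z_I).$$
*Then almost every point has trivial stabilizer in $\bar N_I$.*

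*Proof.* The orbits of $\bar N_I$ are closed. Hence $m$ is an integral of measures $m_z$, where $m_z$ is the image of the invariant measure on $\Gamma/S$ and $S$ is the stabilizer of $z$ in $\bar N_I$. Sum the hypothesis over a maximal $1$-separated subset of $\mathcal Z_I$. This shows that for almost every $z$,
$$m_z(e^{-Z}\Omega)\to0\quad\text{as }Z\to\infty\text{ in }\mathcal Z_I,\text{ for all bounded }\Omega.\tag{6.1}$$
We show that (6.1) fails if $\mathfrak s=\operatorname{Lie}S\ne0$.

Let $\theta$ be the Cartan involution. For a subspace $\mathfrak v\subset\mathfrak g$ with orthonormal basis $(Y_j)$, put
$$\beta(\mathfrak v)=\sum_j[Y_j,\theta Y_j]\in\mathfrak p.$$
For $Z\in\mathfrak p$, the number $-(\beta(\mathfrak v),Z)$ is the trace of the compression of $\operatorname{ad}Z$ to $\mathfrak v$. It is at most the sum of the positive eigenvalues of $\operatorname{ad}Z$. So $|\beta(\mathfrak v)|\le2|\rho|$, with equality for the nilradical $\mathfrak u$ of any minimal parabolic subalgebra.

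If $0\ne\mathfrak v\subset\mathfrak u$, apply this bound to $\theta\mathfrak v\oplus(\mathfrak u\ominus\mathfrak v)$. It gives $|\beta(\mathfrak u)-2\beta(\mathfrak v)|\le|\beta(\mathfrak u)|$, a form of Kostant's inequality for sums of positive roots. Moreover, $\operatorname{ad}\beta(\mathfrak u)$ is negative definite on $\mathfrak u$. Hence, for a structural constant $c'>0$,
$$(\beta(\mathfrak u),\beta(\mathfrak v))\ge\max(|\beta(\mathfrak v)|^2,\,c').\tag{6.2}$$

Define $y(t)\in G$ by $\dot yy^{-1}=\beta(y\mathfrak s)$ and $y(0)=1$. If $\mathfrak s$ annihilates a vector $z'$ in some module, then
$$\tfrac{d}{dt}|yz'|^2=-2\sum_j|\theta(Y_j)\,yz'|^2\le0,\tag{6.3}$$
where $(Y_j)$ is an orthonormal basis of $y\mathfrak s$.

Write $[\mathfrak v]$ for a unit vector in $\bigwedge^{\rm top}\mathfrak v$. The logarithmic derivative of $|y[\mathfrak v]|$ is $-(\beta(y\mathfrak v),\beta(y\mathfrak s))$. So (6.2) gives, for each $\mathfrak u\supset\bar{\mathfrak n}_I$,
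$$|y[\mathfrak u]|\le\min(|y[\mathfrak s]|,\,e^{-c't}).\tag{6.4}$$

Write $y(t)\in Ke^Z\gamma_0$ with $Z\in\mathfrak a$ and $\gamma_0\in\Gamma$. Applying (6.3) to the $K_I$-translates of lowest weight vectors shows that $Z\in\mathcal Z_I$. By (6.4), $Z\to\infty$ as $t\to\infty$, and
$$e^{2\rho(\mathsf sZ)}\,|y[\mathfrak s]|\ge1\qquad(\mathsf s\in W_I).\tag{6.5}$$

Put $\Gamma_r=\{\gamma\in\Gamma:\|\operatorname{Ad}(e^Z\gamma e^{-Z})\|\le r\}$. Root coordinates give
$$\operatorname{vol}\Gamma_2\gtrsim\min_{\mathsf s\in W_I}e^{2\rho(\mathsf sZ)}.$$
Exponential coordinates show that $\gamma_0S\gamma_0^{-1}$ meets $\Gamma_4\supset\Gamma_2^{-1}\Gamma_2$ in a set of volume $\lesssim|y[\mathfrak s]|^{-1}$. By (6.5), $m_z(\Gamma_2\gamma_0z)\gtrsim1$. On the other hand, $e^Z\Gamma_2\gamma_0z$ stays bounded by (6.3). This contradicts (6.1). ∎

### 6.2. The mean square estimate

**Proposition 6.2.1.** *Let $\pi=I_Q(\sigma,-\lambda)$, with $\nu$ dominant for $Q$ and $\nu\le\psi$ on $\mathfrak a$. Let $b\in C_c^\infty(\mathfrak g)$ satisfy $\operatorname{supp}b\cap\overline{\mathcal O}\subset\mathcal O$. Fix $C_0,\epsilon>0$ and a $K$-finite dual vector $\tilde v$. Then for $|H|_\rho\le C_0\log L$,*
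$$\int_K|\langle\pi(e^{-H}k)\operatorname{Op}_L(b)v,\tilde v\rangle|^2dk\lesssim L^{-2a+\epsilon}e^{2\omega(H)}q(v)^2.$$

*Proof.* By Lemma 4.1.1(ii) we may enlarge $b$ and assume it is $K$-invariant. Note that $a\ge0$. Fix a small $\delta>0$ and put $\omega_\delta=\omega+\delta|\cdot|_\rho$. For $q(v)=1$ and $u=\operatorname{Op}_L(b)v$, define
$$\mathcal M(H,R)=\int_Kq\big(\operatorname{Op}_R(\chi)\pi(e^{-H}k)u\big)^2dk,\qquad\Psi(H,R)=\mathcal M(H,R)\,(L/R)^{2a}e^{-2\omega_\delta(H)}.$$
We claim that for large $L$,
$$\Psi(H,R)\le L^{C\delta}\qquad(|H|_\rho\le C_0\log L,\ R\ge L^\delta),\tag{6.6}$$
with $C$ independent of $\delta$. The proposition follows on taking $R=L^\delta$, since the transpose of $\operatorname{Op}_R(\chi)$ fixes $\tilde v$ up to $O(R^{-\infty})$.

*Step 1: choice of a maximum.* Suppose $|H|_\rho\le\delta\log L$. Then $\mathcal M\lesssim L^{C\delta}$. Since $0\notin\operatorname{supp}b$, Lemma 4.1.1(i),(iii) give $\mathcal M=O(L^{-\infty})$ unless $R\ge L^{1-C\delta}$. So (6.6) holds in this range.

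If (6.6) fails, we can therefore find $L_n\to\infty$, vectors $u_n$, and points $(H_n,R_n)$ with
$$H_n\in\overline{\mathfrak a^+},\qquad\rho(H_n)\ge\delta\log L_n,\qquad\Psi(H_n,R_n)\ge\max(1,\tfrac12\sup\Psi).$$
In particular $\mathcal M_n=\mathcal M(H_n,R_n)\ge L_n^{-2a}$. Pass to a subsequence along which
$$H_n/\rho(H_n)\to X,\qquad\max(0,\log(L_n/R_n))/\rho(H_n)\to\tau.$$
We may also assume that $\alpha(H_n)$ converges for the simple roots in a set $I$ and tends to infinity for the others.

Let $H'_n$ be the $W_I$-average of $H_n$. Then $H_n-H_n'$ converges, $|H'_n|_\rho\le|H_n|_\rho$, and $\omega(H_n')\le\omega(H_n)$.

*Step 2: the limit measure.* Put
$$u_{n,k}=\mathcal M_n^{-1/2}\pi(e^{-H_n'}k)u_n.$$
By near maximality of $\Psi$, these vectors have a defect measure $\mu$ at scale $R_n$. It is nonzero, by (4.3) with $g_n=\exp(H_n'-H_n)$.

Let $Z\in\mathcal Z_I$. For large $n$, the dominant conjugate of $H'_n-Z$ is $H'_n-\mathsf sZ$ with $\mathsf s\in W_I$. It lies below $H_n'$ in the dominance order. Hence
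$$\omega(H_n'-Z)\le\omega(H'_n),\qquad|H_n'-Z|_\rho\le|H_n'|_\rho-c|Z|.$$
Compare $\Psi(H_n,R_n)$ with $\Psi(H_n'-Z,tR_n)$. Do the same with $Z$ replaced by $sH_n'/\rho(H_n')$. For $t\ge1$, $Z\in\mathcal Z_I$ and $s\ge0$ we get
$$\int_{|e^Z\xi|\le t}J(e^Z,x)^{-2}d\mu\le2t^{2a}e^{-2c\delta|Z|},\qquad\int_{|e^{sX}\xi|\le t}J(e^{sX},x)^{-2}d\mu\le2t^{2a}e^{-2s(\omega(X)+\delta)}.\tag{6.7}$$

Discard the indices $i$ with $c_i=0$. Let $m$ be the image of $d\mu\prod_i|r_i|^{2c_i-1}dr_i$ under
$$(x,\xi,(r_i))\mapsto(\xi,(r_iv_i(x)))\in\mathfrak g\oplus\textstyle\bigoplus_iF_i.$$
Each $\gamma\in\Gamma$ is a limit of elements of $e^{-H_n'}Ke^{H'_n}$, and these permute the vectors $u_{n,k}$. By (4.3), $\gamma$ carries $J(\gamma,\cdot)^{-2}\mu$ to $\mu$. Hence $m$ is $\Gamma$-invariant. Moreover,
$$m\{(\xi,(z_i)):|g\xi|\le t,\ |gz_i|\le t_i\}=\prod_i\frac{t_i^{2c_i}}{c_i}\int_{|g\xi|\le t}J(g,x)^{-2}d\mu.\tag{6.8}$$
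By (6.7) and Lemma 6.1.1, $\bar N_I$ acts freely almost everywhere.

*Step 3: the support.* We show that every $(x,\xi)\in\operatorname{supp}\mu$ satisfies
$$\xi\in\mathfrak g^{X\le\tau},\qquad v_i(x)\in F_i^{X\le\tau_i},\qquad\sum_ic_i\tau_i\le\psi(X)-\tau a,\tag{6.9}$$
for suitable $X$-weights $\tau_i$. Errors of size $O(L_n^{-\infty})$ are harmless, because $\mathcal M_n^{-1}$ and $\|\pi(e^{-H_n'})\|$ are polynomial in $L_n$.

Let $Y\in\mathfrak g^{-\alpha}$ with $\alpha(X)>\tau$. Commuting $Y$ past $e^{-H_n'}$ gives
$$q\big((\pi(Y)/R_n)^ru_{n,k}\big)\lesssim_rL_n^C\big(L_ne^{-\alpha(H_n')}/R_n\big)^r\le L_n^{C-c'r}.$$
By Lemma 4.1.1(iii), $(\xi,Y)=0$ on $\operatorname{supp}\mu$. This is the first condition in (6.9).

The set $\mathcal B_0=\{x:\nu(X,x)\le\psi(X)-\tau a\}$ is open. If $\tau=0$, it equals $\mathcal B$ because $\nu\le\psi$, and we put $\phi=1$. If $\tau>0$, Lemma 3.2.1(i) shows that it contains the compact set
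$$\{x:\ (x,\xi)\in\mathcal X\text{ for some }\xi\in\operatorname{supp}b\cap\mathfrak g^{X\ge\tau}\}.$$
In that case choose $\phi\in C_c^\infty(\mathcal B_0)$ equal to $1$ near this set.

The symbol $(1-\phi)b$ is a finite sum of pieces of two kinds. The first kind is supported off $\mathcal X$ and is negligible. On a piece of the second kind, $(\xi,Y)\neq0$ for some $Y$ of $\mathfrak a$-weight $-\alpha$ with $\alpha(X)<\tau$, where $\alpha=0$ is allowed.

For such a piece, extract $(\pi(Y)/L_n)^r$ on the left by Lemma 4.1.1(iii). Commute it past $e^{-H'_n}$ and absorb it into the test operator at scale $R_n$. This gains the factor $(R_ne^{\alpha(H_n')}/L_n)^r\le L_n^{-c'r}$. So replacing $\pi(k)u_n$ by $\phi\,\pi(k)u_n$ does not change $\mu$.

The kernels of the test operators decay rapidly. Hence every $x$ occurring in $\operatorname{supp}\mu$ is a limit point of a sequence $e^{-H_n'}x_n$ with $x_n\in\operatorname{supp}\phi$. We may assume $x_n\to x_\infty\in\mathcal B_0$. Let $\tau_i$ be the lowest $X$-weight in $v_i(x_\infty)$. After applying $e^{-H'_n}$, a component of $v_i(x_n)$ of weight $\tau_i$ dominates all components of larger weight. This proves the rest of (6.9).

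*Step 4: the contradiction.* Let $z=(\xi,(z_i))$ have a free $\bar N_I$-orbit and satisfy (6.9). Let $\Omega$ be a compact neighborhood of $1$ in $\bar N_I$. The set $e^{-sX}\Omega e^{sX}$ has volume $\asymp e^{2s\rho(X)}$, and each of its elements $\bar n$ satisfies
$$|e^{sX}\bar n\xi|\le Ce^{s\tau},\qquad|e^{sX}\bar nz_i|\le Ce^{s\tau_i}.$$
The same $C$ and $\tau_i$ work for a set of orbits of positive measure. Therefore (6.7), (6.8) and (6.9) give
$$e^{2s\rho(X)}\lesssim\exp\Big(2s\big(a\tau+\textstyle\sum_ic_i\tau_i-\omega(X)-\delta\big)\Big)\le e^{2s(\rho(X)-\delta)}.$$
This is false for large $s$. Hence (6.6) holds. ∎

### 6.3. Conclusion of the proof of Theorem 2

Let $V=I_{Q'}(\sigma,\lambda)$, possibly reducible, and let $w$ be tame. We first check the hypothesis of Proposition 6.2.1.

**Lemma 6.3.1.** *One has $\nu\le\psi$ on $\mathfrak a$.*

*Proof.* Choose the positive roots so that $Q$ is standard. An irreducible quotient $U$ of $I_Q(\sigma,\lambda)$ is a composition factor of $V$. Its smooth matrix coefficients are therefore $O(w)$.

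Take $f\in\tilde U\subset I_Q(\tilde\sigma,-\lambda)$ with $f(1)\ne0$. Let $\phi$ be a smooth section compactly supported in the open cell $\bar N$. For $H$ in the positive chamber of $\mathfrak a_M$, Dirac approximation as in [BK, §12] gives
$$e^{-t(\lambda-\rho)(H)}\langle\exp(tH)\phi,f\rangle\longrightarrow\Big\langle\int_{\bar N}\phi,\ f(1)\Big\rangle.$$
The limit is nonzero for suitable $\phi$. So $\nu\le\psi$ on the closure of this chamber.

For general $X$, let $H$ be the $W_M$-average of $X^+$. Then $\nu(X)\le\nu(H)\le\psi(H)\le\psi(X)$. ∎

Choose $C_0$ as in Lemma 2.1.1, for both $V$ and $\tilde V$. Put
$$\|u\|_{(L)}^2=\max_j\sup_{|H(g)|_\rho\le C_0\log L}e^{-2\omega(H(g))}\int_K|\langle gku,\tilde v_j\rangle|^2dk.$$
Take $e$ from Lemma 4.1.2, and $b$ as in Proposition 4.3.1(ii).

**Lemma 6.3.2.** *For every $\epsilon>0$,*
$$\|\operatorname{Op}_L(b)v\|_{(L)}\lesssim L^{-a-\frac12\nu(h_Q+h_{Q'})+\epsilon}\,q_{Q'}(v).$$

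*Proof.* Suppose first that $V$ is irreducible. By (3.1), Proposition 6.2.1 applies to the model $I_{\bar Q}(\sigma,\lambda)$. Use it with a symbol equal to $1$ near $\operatorname{supp}b$. Up to a negligible error,
$$\|\operatorname{Op}_L(b)v\|_{(L)}\lesssim L^{-a+\epsilon}q_{\bar Q}(\operatorname{Op}_L(b)v).$$
Proposition 4.3.1(ii) gives the assertion. The only property of the weight used here is $\nu\le\psi$.

In general, let the parameter $\lambda'$ vary near $\lambda$. Keep the compact picture, $C_0$ and the $\tilde v_j$ fixed. Let $\mathcal N_L(\lambda')$ be the norm of $\operatorname{Op}_L(b)$ from $q_{Q'}$ to $\|\cdot\|_{(L)}$. The functions $\log\mathcal N_L/\log L$ are plurisubharmonic and locally uniformly bounded above.

Fix $\delta>0$. For $\lambda'$ in a small ball about $\lambda$, the following hold:

- $|\nu'-\nu|\le\delta|\cdot|_\rho$.
- Any parabolic subgroup making $\nu'$ dominant also makes $\nu$ dominant.

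So the irreducible case applies at almost every $\lambda'$, with $\omega_\delta$ in place of $\omega$. By Lemma 3.2.1(iii), the corresponding infimum is at least $a$. Returning from $\omega_\delta$ to $\omega$ costs $L^{C_0\delta}$. Thus, almost everywhere in the ball,
$$\limsup_{L\to\infty}\frac{\log\mathcal N_L(\lambda')}{\log L}\le-a-\tfrac12\nu(h_Q+h_{Q'})+O(\delta).$$
The sub-mean value inequality and Fatou's lemma give the same bound at $\lambda$. Let $\delta\to0$. ∎

Now fix $\epsilon>0$. By Lemma 4.1.2, for arbitrarily large $L$ there are unit vectors $v_0$ and $\tilde v_0$ in the compact pictures of $V$ and $\tilde V$ such that
$$u=\operatorname{Op}_L(b)v_0,\qquad\tilde u=\operatorname{Op}_L(b)^t\,\tilde v_0\qquad\text{satisfy}\qquad|\langle u,\tilde u\rangle|\gtrsim L^{-\epsilon}.$$
The transpose has symbol $b(-\,\cdot)$. Apply Lemma 6.3.2 to $V$, and to $\tilde V=I_{Q'}(\tilde\sigma,-\lambda)$ with weight $w^\sharp$. By (3.1) the terms in $h_{Q'}$ cancel:
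$$\|u\|_{(L)}\,\|\tilde u\|_{(L)}\lesssim L^{-2a-\nu(h_Q)+2\epsilon}.\tag{6.10}$$

Up to negligible errors we may project $u$ and $\tilde u$ to the bands of size $L'=L^{1+\epsilon}$. Doubling $C_0$ at the outset accounts for the change from $L$ to $L'$.

Let $(\phi_j)$ be a real orthonormal basis of the functions on $K$ with $D$-eigenvalue at most $L'$. With independent standard real Gaussians $\gamma_j$, put
$$v=\sum_j\gamma_j\int_K\phi_j(k)\,ku\,dk,\qquad\tilde v=\sum_j\gamma_j\int_K\phi_j(k)\,k\tilde u\,dk.$$
Parseval's identity gives $\mathbb E\langle v,\tilde v\rangle=\langle u,\tilde u\rangle$. It also gives $\mathbb E|\ell(v)|^2=\int_K|\ell(ku)|^2dk$ for every linear functional $\ell$, and likewise for $\tilde v$.

Combining (2.2), Lemma 2.1.1 and (6.10), we find
$$\mathcal G(L^{1+\epsilon})\gtrsim L^{\nu(h_Q)+2a-3\epsilon}/\log L$$
for arbitrarily large $L$. By (2.1), $\operatorname{gap}(V,w)\ge\nu(h_Q)+2a$. ∎

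## 7. Two families

### 7.1. Proof of Theorem 1

Let $Q$ be minimal, and choose the positive roots accordingly. Then $\mathcal O_\sigma=\{0\}$. For a simple root $\alpha$, the elements of $\mathfrak n_{\mathbb C}$ with zero $\alpha$-component form a proper $Q_{\mathbb C}$-stable subspace. So every element of $\mathcal O_Q$ has all its simple components nonzero. It follows that
$$\mathcal C_Q=X_0+\overline{\mathfrak a^+},\qquad h_Q=2X_0.$$
Substituting $X=X_0+Y$ in Theorem 2 gives (ii).

If $w=\mathbf 1$, then $\rho-\nu\ge0$ on $\overline{\mathfrak a^+}$ by Lemma 6.3.1. Theorem 2 gives the lower bound $2c_{\mathfrak g}$, with no irreducibility assumption. The upper bound is [BGKKS, Theorem 1(ii)]. This proves (i). ∎

In the example of §1.2, the $L^1(K)$-norm has growth $\|g\|^s$, so (T2) holds. The function to be minimized is $\max(2x_1,-3x_3)-s(x_1-1)$. Its minimum is attained at $X=(1,0,-1)$ or at $X=(3,-1,-2)$, where the values are $3$ and $6-2s$.

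### 7.2. Proof of Corollary 3

The $L^p(K)$-norm with $1/p=(1+t)/2$ is invariant, so $\mathbf 1$ is admissible. The orbit $\mathcal O_Q$ consists of the $k\times(n-k)$ matrices of rank $k$, and $\rho_Q(h_Q)=kn/2$.

An element $X=\operatorname{diag}(x_1,\dots,x_n)$ lies in $\mathcal C_Q$ exactly when there are $k$ disjoint pairs $i\le k<j$ with $x_i-x_j\ge1$. Consider
$$2|X|_\rho=\sum_{i<j}|x_i-x_j|.$$
Each pair contributes at least $1$. By the triangle inequality, the terms joining a pair to an unpaired index contribute at least $1$, and those joining two pairs at least $2$. Hence
$$2|X|_\rho\ge k+k(n-2k)+k(k-1)=k(n-k).$$
Since $\rho_Q(X)\le|X|_\rho$, it follows that
$$|X|_\rho-t\rho_Q(X)\ge\tfrac12(1-t)\,k(n-k).$$
Equality holds at the element of $\mathfrak a_M$ that acts by $1$ on $\mathfrak n$. Theorem 2 now gives
$$\operatorname{gap}(V)=\tfrac t2\,kn+(1-t)\,k(n-k),$$
which is the stated value. ∎

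## References

[BGKKS] J. Bernstein, P. Ganguly, B. Krötz, J. J. Kuit, E. Sayag, *Sobolev gap of Harish-Chandra modules*, arXiv:2510.09370.

[BK] J. Bernstein, B. Krötz, *Smooth Fréchet globalizations of Harish-Chandra modules*, Israel J. Math. 199 (2014).

[BO] U. Bunke, M. Olbrich, *Regularity of invariant distributions*, arXiv:math/0103144.

[Bu] N. Burq, *Semi-classical estimates for the resolvent in nontrapping geometries*, Int. Math. Res. Not. (2002).

[BV] D. Barbasch, D. Vogan, *The local structure of characters*, J. Funct. Anal. 37 (1980).

[FLM] T. Figiel, J. Lindenstrauss, V. Milman, *The dimension of almost spherical sections of convex bodies*, Acta Math. 139 (1977).

[Ge] P. Gérard, *Microlocal defect measures*, Comm. Partial Differential Equations 16 (1991).

[Jo] A. Joseph, *On the associated variety of a primitive ideal*, J. Algebra 93 (1985).

[Ke] G. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978).

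[Kr] P. Kronheimer, *Instantons and the geometry of the nilpotent variety*, J. Differential Geom. 32 (1990).

[LS] G. Lusztig, N. Spaltenstein, *Induced unipotent classes*, J. London Math. Soc. 19 (1979).

[Ne] L. Ness, *A stratification of the null cone via the moment map*, Amer. J. Math. 106 (1984).

[NV] P. Nelson, A. Venkatesh, *The orbit method and analysis of automorphic forms*, Acta Math. 226 (2021).

[Re] D. Renard, *Generic irreducibility of parabolic induction for real reductive groups*, arXiv:2310.11202.

[SV] W. Schmid, K. Vilonen, *On the geometry of nilpotent orbits*, arXiv:math/0410033.

[Vo] D. Vogan, *Gelfand–Kirillov dimension for Harish-Chandra modules*, Invent. Math. 48 (1978).
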